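\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathsf{C}}
\newcommand{\vect}{\mathsf{Vect}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\rep}{\mathsf{Rep}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\underline{\operatorname{Aut}}}
\newcommand{\tw}[2]{{}^{#1}\!#2}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\title{Tannaka duality with semigroup actions via based objects}
\author{Claude}
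\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The identity $\exp(2t)=\exp(t)^2$ relates a solution of a linear differential equation to one of its transforms. Relations of this kind are governed by difference group schemes. Ovchinnikov and Wibmer proved that a Tannakian category with an action of a semigroup and a compatible fibre functor is the category of representations of such a group. We give a short and elementary proof of their theorem. Once the objects are equipped with bases of their fibres, the action on the category becomes an action on a set. The semigroup then acts on the variables and the equations that define the Tannakian group, and the theorem follows.
\end{abstract}

\section{Introduction}

The function $y=\exp(t)$ solves $y'=y$. If $\sigma$ is the substitution $t\mapsto 2t$, it also satisfies $\sigma(y)=y^2$, and a symmetry $y\mapsto hy$ of the differential equation respects this relation exactly when
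\[
\sigma(h)=h^2.
\]
In this way, relations among solutions and their transforms lead to groups defined by difference equations \cite{DHW}. For an arbitrary semigroup $G$ of transformations, Ovchinnikov and Wibmer characterized the categories of representations of such groups. Their main result \cite[Theorem~3.27]{OW} says that, for a neutral $G$-Tannakian category $(\C,\omega)$, the automorphisms of $\omega$ that respect the tensor product and the action form a difference group scheme $H$, and $\C$ is equivalent to $\rep(H)$, compatibly with $G$.

Their proof starts from the group scheme $H^\sharp$ provided by classical Tannaka duality and has four steps. For each $g\in G$, the scalars of the category $\C$ are extended along $g$, using the theory of Stalder \cite{Stalder}. The action of $g$ is factored through the new category and converted into a morphism $H^\sharp\to\tw{g}{H^\sharp}$. A calculation with isomorphisms of functors shows that these morphisms respect the multiplication of $G$. Finally, a separate Hopf algebra calculation \cite[Proposition~3.26]{OW} identifies the resulting group with $H$.\footnote{Our description and numbering follow the arXiv text of \cite{OW}. We were not able to consult the journal version. As we recall it, it constructs the morphisms $H^\sharp\to\tw{g}{H^\sharp}$ on points instead of using \cite{Stalder}, and keeps the last two steps.}
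An earlier theorem of Kamensky \cite{Kamensky} treats the wider setting of fields with operators. It is also deduced from classical Tannaka duality, after a theory of prolongations of tensor categories has been developed.

Here we prove the theorem of Ovchinnikov and Wibmer, in full generality, without these four steps. Let $\B$ be the set of isomorphism classes of pairs $x=(X,b)$, where $b$ is a basis of $\omega(X)$. A point of $H^\sharp$ is a family of invertible matrices $(u_x)_{x\in\B}$ satisfying three evident types of equations. The semigroup acts on the set $\B$, and the substitution
\[
g(u_x)=u_{gx}
\]
takes each equation to another equation of the same type. So $G$ acts on the coordinate ring of $H^\sharp$, and this difference ring represents $H$ by the definition of $H$. Compatibility with the Hopf algebra structure needs no calculation, since $H$ is a group functor from the outset.

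The description of the coordinate ring by matrix coefficients is classical; see \cite[Section~4]{Deligne}, \cite{JS} and \cite[Section~2.2]{Brown}. Letting operators act on matrix coefficients is not new either. This is done for derivations in \cite[Section~6.3]{Ov} and \cite{GGO}, and a basis-free form of the above substitution is recorded in \cite[Section~3.5.1]{OW}, after the proof of the theorem and without verification. Our contribution is the observation that the substitution comes from an action on a set (Lemma~\ref{lem:action}), which allows it to replace that proof.

Section~\ref{sec:basic} fixes our conventions on difference algebra, and Sections~\ref{sec:review} and~\ref{sec:tensor} recall the categorical definitions. The proof consists of the two lemmas of Section~\ref{sec:based} and the three paragraphs following Theorem~\ref{thm:main} in Section~\ref{sec:main}. Like the earlier proofs, it uses classical Tannaka duality; it uses no result of \cite{OW}. Section~\ref{sec:more} contains two supplements. The first shows that the hypotheses of the theorem can be checked on any presentation of $G$. The second proves the classical theorem in the same notation, for a reader who wants no Tannakian input at all.

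\section{Basic Definitions}\label{sec:basic}

Our definitions are those of \cite{OW}. Throughout, $G$ is a semigroup with identity element $e$, and rings are commutative.

\subsection{Difference algebra}

\begin{defi}
A \emph{$G$-ring} is a ring on which $G$ acts by ring endomorphisms, with $e$ acting trivially. Morphisms of $G$-rings are the ring homomorphisms that commute with $G$. We fix a \emph{$G$-field} $k$, that is, a $G$-ring that is a field. A \emph{$k$-$G$-algebra} is a $G$-ring $R$ with a morphism of $G$-rings $k\to R$.
\end{defi}

For a module $M$ over a $G$-ring $R$, we write $\tw{g}{M}=M\otimes_RR$ for its base change along $g\colon R\to R$, so that $rm\otimes1=m\otimes g(r)$. A basis $b$ of $M$ gives a basis $b\otimes1$ of $\tw{g}{M}$. If a linear map $\phi$ has matrix $P$, then, in these bases, $\tw{g}{\phi}$ has the matrix $g(P)$ obtained by applying $g$ to all entries. We use the canonical isomorphisms
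\begin{equation}\label{eq:can}
\tw{g}{M}\otimes\tw{g}{N}\cong\tw{g}{(M\otimes N)},\qquad \tw{g}{R}\cong R,\qquad \tw{f}{(\tw{g}{M})}\cong\tw{fg}{M},
\end{equation}
determined by $(m\otimes1)\otimes(n\otimes1)\mapsto(m\otimes n)\otimes1$, by $1\otimes1\mapsto1$, and by $(m\otimes1)\otimes1\mapsto m\otimes1$.

\subsection{Difference group schemes and their representations}\label{sec:groups}

\begin{defi}
A \emph{group $k$-$G$-scheme} is a representable functor $H$ from $k$-$G$-algebras to groups. A \emph{representation} of $H$ is a finite-dimensional $k$-vector space $V$ with $R$-linear actions of $H(R)$ on $V\otimes_kR$, functorial in $R$. Representations and equivariant linear maps form a tensor category $\rep(H)$.
\end{defi}

If $V$ is a representation, then so is $\tw{g}{V}$: an element of $H(R)$ that has matrix $M$ in a basis $b$ of $V$ has matrix $g(M)$ in the basis $b\otimes1$.

\begin{rem}\label{rem:yoneda}
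Let $A$ represent $H$. Then $A\otimes_kA$, with the diagonal action of $G$, represents $H\times H$. By Yoneda's lemma, $A$ is a Hopf algebra, whose comultiplication $\Delta$ is the product in $H(A\otimes_kA)$ of the two canonical maps $A\to A\otimes_kA$. By the same lemma, a representation on $k^n$ is a matrix $M\in\GL_n(A)$ with $\Delta(M_{ij})=\sum_lM_{il}\otimes M_{lj}$. A morphism from $M$ to $M'$ is a matrix $P$ over $k$ with $M'P=PM$, and the tensor product is the Kronecker product. The action of $G$ does not enter this description. Hence $\rep(H)$ coincides, as a tensor category, with the category of finite-dimensional representations of the affine group scheme $\Spec A$.
\end{rem}

\section{Tannaka Duality with Semigroup Actions}

We first recall the notions that occur in the theorem. We then express them in terms of matrices and read off the result.

\subsection{Review of classical Tannaka duality}\label{sec:review}

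We follow the terminology of \cite{DM}. Let $\vect_k$ be the category of finite-dimensional $k$-vector spaces. A \emph{neutral Tannakian category} $(\C,\omega)$ over $k$ is an (essentially small) rigid abelian tensor category with $\End(\one)=k$, together with a \emph{fibre functor}, that is, an exact faithful $k$-linear tensor functor $\omega\colon\C\to\vect_k$. Being exact and faithful, $\omega$ reflects isomorphisms and exact sequences. For a $k$-algebra $R$, let $\Aut^\otimes(\omega)(R)$ be the group of automorphisms of the tensor functor $\omega\otimes R\colon X\mapsto\omega(X)\otimes_kR$.

\begin{theo}[{\cite{Saavedra}, \cite[Theorem~2.11]{DM}}]\label{thm:classical}
For a neutral Tannakian category $(\C,\omega)$ over $k$, the functor $\Aut^\otimes(\omega)$ is an affine group scheme, and $X\mapsto\omega(X)$ is a tensor equivalence from $\C$ to the category of its finite-dimensional representations.
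\end{theo}

\subsection{Semigroup actions on tensor categories}\label{sec:tensor}

\begin{defi}
A \emph{$G$-$\otimes$-category} is an abelian tensor category $\C$ with right-exact tensor functors $T(g)\colon\C\to\C$ and isomorphisms of tensor functors $c_{f,g}\colon T(f)T(g)\to T(fg)$ and $\iota\colon T(e)\to\id_\C$ such that
\begin{equation}\label{eq:assoc}
c_{df,g}\circ\big(c_{d,f}T(g)\big)=c_{d,fg}\circ\big(T(d)c_{f,g}\big),\qquad d,f,g\in G.
\end{equation}
It is \emph{over $k$} if $\End(\one)=k$ and each $T(g)$ induces $g$ on $\End(\one)$.
\end{defi}

The category $\Mod_R$ of modules over a $G$-ring $R$, as well as $\vect_k$ and $\rep(H)$, are $G$-$\otimes$-categories by means of $T(g)M=\tw{g}{M}$ and \eqref{eq:can}.

\begin{defi}
A \emph{$G$-$\otimes$-functor} is a tensor functor $F$ between $G$-$\otimes$-categories, with isomorphisms of tensor functors $\alpha_g\colon FT(g)\to T(g)F$ such that
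\begin{equation}\label{eq:functor}
\alpha_{fg}\circ\big(Fc_{f,g}\big)=\big(c_{f,g}F\big)\circ\big(T(f)\alpha_g\big)\circ\big(\alpha_fT(g)\big),\qquad f,g\in G.
\end{equation}
A \emph{morphism} $(F,\alpha)\to(F',\alpha')$ is a morphism of tensor functors $\beta\colon F\to F'$ such that
\begin{equation}\label{eq:morphism}
\alpha'_g\circ\big(\beta T(g)\big)=\big(T(g)\beta\big)\circ\alpha_g,\qquad g\in G.
\end{equation}
We call $(F,\alpha)$ an \emph{equivalence of $G$-$\otimes$-categories over $k$} if $F$ is a $k$-linear equivalence. (A quasi-inverse then becomes a $G$-$\otimes$-functor by transport of structure.)
\end{defi}

\begin{defi}
A \emph{neutral $G$-Tannakian category} over $k$ is a rigid $G$-$\otimes$-category $\C$ over $k$ with a $G$-$\otimes$-functor $(\omega,\alpha)\colon\C\to\vect_k$ such that $\omega$ is a fibre functor.
\end{defi}

In this situation, for every $k$-$G$-algebra $R$, the isomorphisms
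\begin{equation}\label{eq:alphaR}
\omega(T(g)X)\otimes_kR\xrightarrow{\ \alpha_g\otimes\id\ }\tw{g}{\omega(X)}\otimes_kR\cong\tw{g}{\big(\omega(X)\otimes_kR\big)}
\end{equation}
make $\omega\otimes R\colon\C\to\Mod_R$ a $G$-$\otimes$-functor. Its automorphisms form a subgroup of $\Aut^\otimes(\omega)(R)$, denoted by $\Aut^{G,\otimes}(\omega)(R)$.

\subsection{Based objects}\label{sec:based}

\subsubsection{Equations of the Tannakian group}

Let $(\C,\omega)$ be a neutral Tannakian category over $k$.

\begin{defi}
A \emph{based object} is a pair $(X,b)$, where $X$ is an object of $\C$ and $b$ is an ordered basis of $\omega(X)$. We identify $(X,b)$ with $(Y,b')$ if some isomorphism $X\to Y$ carries $b$ to $b'$, and we denote the resulting set by $\B$.
\end{defi}

For $x=(X,b)$ and $y=(Y,b')$ in $\B$, put $n_x=\dim\omega(X)$, and let $\Mor(x,y)$ be the set of matrices, in the bases $b$ and $b'$, of the maps $\omega(\phi)$ with $\phi\colon X\to Y$. Let $x\otimes y$ be $X\otimes Y$ with the basis $(b_i\otimes b'_j)$, ordered lexicographically, and let $\one\in\B$ be the identity object with the basis $1\in k\cong\omega(\one)$.

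For each $x\in\B$, take an $n_x\times n_x$ matrix $u_x$ of indeterminates. Let $A$ be the quotient of
\[
\widetilde A=k\big[u_x,\ \det(u_x)^{-1}: x\in\B\big]
\]
by the following relations, for all $x,y\in\B$ and $P\in\Mor(x,y)$:
\begin{equation}\label{eq:rel}
u_yP=Pu_x,\qquad u_{x\otimes y}=u_x\otimes u_y,\qquad u_{\one}=1.
\end{equation}
Here $u_x\otimes u_y$ is the Kronecker product.

\begin{lemma}\label{lem:points}
The $k$-algebra $A$ represents $\Aut^\otimes(\omega)$. An automorphism $h$ of $\omega\otimes R$ corresponds to the homomorphism $A\to R$, $u_x\mapsto h_x$, where $h_x$ is the matrix of $h_X$ in the basis $b$, for $x=(X,b)$.
\end{lemma}

\begin{proof}
Consider a family of matrices $h_x\in\GL_{n_x}(R)$. The first relation for $\phi=\id_X$ is the rule for changing bases. It says that the matrices $h_{(X,b)}$, for varying $b$, describe a single automorphism $h_X$ of $\omega(X)\otimes_kR$. For general $\phi$, it says that $h_X$ is natural in $X$. Conversely, naturality ensures that the matrix of $h_X$ in $b$ depends only on the class of $(X,b)$ in $\B$. The other two relations are the definition of a morphism of tensor functors.
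\end{proof}

\subsubsection{Semigroup action}

Now let $(\C,\omega)$ be a neutral $G$-Tannakian category. For $g\in G$, $v\in\omega(X)$ and $x=(X,b)$, put
\begin{equation}\label{eq:gx}
gv=\alpha_g^{-1}(v\otimes1)\in\omega(T(g)X),\qquad gx=(T(g)X,\,gb).
\end{equation}
Since $b\otimes1$ is a basis of $\tw{g}{\omega(X)}$, the pair $gx$ is a based object, and $n_{gx}=n_x$.

\begin{lemma}\label{lem:action}
Formula \eqref{eq:gx} defines an action of $G$ on the set $\B$. For all $x,y\in\B$ and $P\in\Mor(x,y)$,
\[
g(P)\in\Mor(gx,gy),\qquad g(x\otimes y)=gx\otimes gy,\qquad g\one=\one.
\]
\end{lemma}

\begin{proof}
If $\phi$ has matrix $P$ with respect to $x$ and $y$, then, by the naturality of $\alpha_g$, the morphism $T(g)\phi$ has matrix $g(P)$ with respect to $gx$ and $gy$. Taking for $P$ an identity matrix, we see that $x\mapsto gx$ is well defined on $\B$.

Because $\alpha_g$ is a morphism of tensor functors, the isomorphisms $T(g)X\otimes T(g)Y\to T(g)(X\otimes Y)$ and $\one\to T(g)\one$ act on fibres by $gv\otimes gv'\mapsto g(v\otimes v')$ and $1\mapsto g1$. By \eqref{eq:functor}, the isomorphism $c_{f,g}$ acts by $f(gv)\mapsto(fg)v$. So all three preserve bases, which gives $gx\otimes gy=g(x\otimes y)$, $\one=g\one$ and $f(gx)=(fg)x$.

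It remains to show that $ex=x$. Since $T(e)\cong\id_\C$ is fully faithful, $c_{e,e}\colon T(e)T(e)X\to T(e)X$ equals $T(e)\phi$ for an isomorphism $\phi\colon T(e)X\to X$. If $P$ is the matrix of $\phi$ with respect to $ex$ and $x$, then $P=e(P)$ is the matrix of $c_{e,e}$ with respect to $e(ex)$ and $ex$. We have just seen that this is the identity matrix.
\end{proof}

\subsection{The duality theorem}\label{sec:main}

\begin{theo}[{Ovchinnikov and Wibmer \cite[Theorem~3.27]{OW}}]\label{thm:main}
For every neutral $G$-Tannakian category $(\C,\omega)$ over a $G$-field $k$, the functor $H=\Aut^{G,\otimes}(\omega)$ is a group $k$-$G$-scheme, and the functor $\C\to\rep(H)$ induced by $\omega$ is an equivalence of $G$-$\otimes$-categories over $k$.
\end{theo}

\begin{proof}
\emph{The semigroup acts on $A$.} Since $G$ acts on $\B$, the rule $g(u_x)=u_{gx}$ extends the action of $G$ from $k$ to $\widetilde A$. By Lemma~\ref{lem:action}, the element $g$ turns the relations \eqref{eq:rel} for $x$, $y$, $P$ into the relations \eqref{eq:rel} for $gx$, $gy$, $g(P)$. Hence the quotient $A$ is a $k$-$G$-algebra.

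\emph{This $k$-$G$-algebra represents $H$.} Let $R$ be a $k$-$G$-algebra and $h\in\Aut^\otimes(\omega)(R)$. By \eqref{eq:morphism}, $h$ lies in $H(R)$ if and only if \eqref{eq:alphaR} intertwines $h_{T(g)X}$ and $\tw{g}{(h_X)}$ for all $g$ and $X$. As \eqref{eq:alphaR} carries the basis $gb$ to $b\otimes1$, this condition reads
\begin{equation}\label{eq:key}
h_{gx}=g(h_x),\qquad g\in G,\ x\in\B.
\end{equation}
But \eqref{eq:key} also says that the homomorphism $A\to R$, $u_x\mapsto h_x$, of Lemma~\ref{lem:points} commutes with $G$. So $A$ represents $H$, and $H$ is a group $k$-$G$-scheme.

\emph{The equivalence.} Each $H(R)$ is a subgroup of $\Aut^\otimes(\omega)(R)$, so the two group functors induce the same comultiplication on $A$. By Remark~\ref{rem:yoneda} and Theorem~\ref{thm:classical}, $\omega$ induces a $k$-linear tensor equivalence $\C\to\rep(H)$. An element $h\in H(R)$ acts on $\omega(T(g)X)$ by $h_{gx}$ in the basis $gb$, and on $\tw{g}{\omega(X)}$ by $g(h_x)$ in the basis $b\otimes1$. By \eqref{eq:key}, the maps $\alpha_g$ are therefore isomorphisms in $\rep(H)$. The identities required of them are equalities of linear maps, and these hold because $(\omega,\alpha)$ is a $G$-$\otimes$-functor to $\vect_k$. Thus the equivalence is a $G$-$\otimes$-functor.
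\end{proof}

\begin{ex}
Let $G=\mathbb N$, with generator $\sigma$, act trivially on $k$. Let $\C$ be the category of finite-dimensional $\mathbb Z$-graded vector spaces, let $\omega$ forget the grading, and let $T(\sigma)$ double all degrees. If $x$ is a based line of degree $1$, then $A=k[u_x,u_x^{-1}]$ and $\sigma x=x\otimes x$. Hence $\sigma(u_x)=u_x^2$, and $H$ is the group $\sigma(h)=h^2$ from the introduction.
\end{ex}

\subsection{More on based objects}\label{sec:more}

\subsubsection{Semigroups given by generators and relations}

For $G=\mathbb N^n\times\mathbb Z/n_1\mathbb Z\times\dots\times\mathbb Z/n_r\mathbb Z$, a version of Theorem~\ref{thm:main} with finitely many axioms is stated in \cite[Remark~3.31]{OW}. It rests on the coherence theorem \cite[Theorem~3.6]{OW}. Based objects give such a version for every finitely presented semigroup, because an action on a set only has to satisfy the defining relations.

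Let $S\subset G$ generate $G$, and let $\Sigma$ be a set of defining relations, viewed as pairs of possibly empty words in $S$. Let $(\C,\omega)$ be a neutral Tannakian category over the $G$-field $k$. Suppose that, for each $s\in S$, we are given a tensor functor $T(s)\colon\C\to\C$ and an isomorphism of tensor functors $\alpha_s\colon\omega T(s)\to\tw{s}{\omega}$. For a word $w$ with value $g\in G$, composing these data and using \eqref{eq:can} gives a tensor functor $T_w$ and an isomorphism $\alpha_w\colon\omega T_w\to\tw{g}{\omega}$.

\begin{prop}\label{prop:gens}
These data extend to the structure of a neutral $G$-Tannakian category if and only if, for all $(w,w')\in\Sigma$ and all objects $X$, the linear map
\[
\alpha_{w'}^{-1}\alpha_w\colon\omega(T_wX)\to\omega(T_{w'}X)
\]
comes from a morphism of $\C$. In this case, $\Aut^{G,\otimes}(\omega)$ consists of the tensor automorphisms that satisfy \eqref{eq:morphism} for all $g\in S$.
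\end{prop}

\begin{proof}
By \eqref{eq:gx}, every $s\in S$, and hence every word, acts on $\B$. The map $\alpha_{w'}^{-1}\alpha_w$ carries the basis of $wx$ to that of $w'x$. Since $\omega$ reflects isomorphisms, the condition says that $wx=w'x$ for all $(w,w')\in\Sigma$ and $x\in\B$. It is necessary by Lemma~\ref{lem:action}.

If it holds, then the action of words on $\B$ factors through $G$. So, for \emph{any} two words with the same value, $\alpha_{w'}^{-1}\alpha_w$ comes from isomorphisms $T_wX\to T_{w'}X$. As $\omega$ is faithful, they form an isomorphism of tensor functors $\theta_{w,w'}$. Choose a word $\bar g$ for each $g\in G$, with $\bar s=s$ for $s\in S$, and put
\[
T(g)=T_{\bar g},\qquad \alpha_g=\alpha_{\bar g},\qquad c_{f,g}=\theta_{\bar f\bar g,\,\overline{fg}},\qquad \iota=\theta_{\bar e,\,\emptyset}.
\]
Then \eqref{eq:functor} holds by construction. Both sides of \eqref{eq:assoc} act on fibres by $d(f(gv))\mapsto(dfg)v$, so they are equal. From $\omega T(g)\cong\tw{g}{\omega}$, we see that $T(g)$ is exact and induces $g$ on $\End(\one)$. Finally, if \eqref{eq:key} holds for all $g\in S$, then it holds for all $g\in G$, by induction on the length of a word.
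\end{proof}

For the semigroups considered in \cite[Remark~3.31]{OW}, the diagrams imposed on $\omega$ in \cite[Proposition~3.18]{OW} give the condition of Proposition~\ref{prop:gens}. So that remark is a special case of Proposition~\ref{prop:gens} and Theorem~\ref{thm:main}.

\begin{rem}
The fibre functor is essential here. On a general category, one must also impose relations among the relations \cite{Deligne97,GGM}. When $G$ has torsion, the axioms listed for \cite[Theorem~3.6]{OW} need to be supplemented for this purpose. Indeed, let both generators of $\mathbb N\times\mathbb Z/2\mathbb Z$ act on $\vect_{\mathbb Q}$ by the identity functor, and take the scalar $2$ as the commutation isomorphism and $1$ as the isomorphism for the torsion relation. Those axioms hold. However, in an action by identity functors, $c$ is a $\mathbb Q^\times$-valued $2$-cocycle, so $c_{f,g}/c_{g,f}$ is bimultiplicative and the commutation scalar must be $\pm1$.
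\end{rem}

\subsubsection{Proof of the classical theorem}

For completeness, we deduce Theorem~\ref{thm:classical} from Lemma~\ref{lem:points}, which already shows that $\Aut^\otimes(\omega)=\Spec A$. This is a matrix version of the standard argument. The space $L$ below is the coalgebra of \cite[Section~4]{Deligne} and \cite{JS}, and the second step is a variant of \cite[Lemma~2.12]{DM}.

\begin{proof}[Proof of Theorem~\ref{thm:classical}]
\emph{Step 1: linear relations.} Let $L$ be the $k$-vector space generated by the entries of all $u_x$, subject only to the linear relations $u_yP=Pu_x$. We claim that the natural map $L\to A$ is bijective.

Define a bilinear product on $L$ by the entrywise rule $u_x\otimes u_y=u_{x\otimes y}$. It is well defined because $P\in\Mor(x,y)$ implies $P\otimes1\in\Mor(x\otimes z,y\otimes z)$ and $1\otimes P\in\Mor(z\otimes x,z\otimes y)$. The associativity and unit constraints of $\C$ have identity matrices, and the matrix of the commutativity constraint exchanges the two factors. So $L$ is a commutative $k$-algebra with unit $u_\one$. For $x=(X,b)$ and $y=(X^\vee,b')$, the evaluation $X^\vee\otimes X\to\one$ induces a perfect pairing of the fibres. If $Q$ is its Gram matrix, the corresponding linear relation is $u_y^{\mathrm t}Qu_x=Q$. Thus the $u_x$ are invertible over $L$ and satisfy \eqref{eq:rel}. This gives a homomorphism $A\to L$ inverse to $L\to A$.

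\emph{Step 2: every subrepresentation $W\subset\omega(X)$ comes from a subobject of $X$.} Choose $x=(X,b)$ such that $b_1,\dots,b_m$ is a basis of $W$. The entries $(u_x)_{ij}$ with $j\le m<i$ vanish in $A$. By Step~1, their vanishing is a linear consequence of a finite system of relations $u_zP=Pu_y$, involving a finite subset $E\subset\B$ with $x\in E$.

For $y=(Y,b')\in E$, identify the $n_y\times n_y$ matrices over $k$ with $\omega(Y^{n_y})$, by viewing a matrix as the list of its columns. Let $D$ be the direct sum of the objects $Y^{n_y}$, so that $\omega(D)$ consists of all families of matrices $(M_y)_{y\in E}$. Each map $(M_y)\mapsto M_zP-PM_y$ comes from a morphism of $\C$: multiplication by $P$ on the right forms linear combinations of columns, and multiplication on the left applies some $\omega(\phi)$ to every column. By exactness, the solution space of the finite system is $\omega(N)$ for a subobject $N\subset D$.

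Let $X'\subset X$ be the sum of the images of $N$ under the $m$ projections $D\to X$ that select the first $m$ columns of $M_x$. By the choice of the system, $\omega(X')\subset W$. Equality holds because the identity matrices form a solution.

\emph{Step 3: the equivalence.} The tensor functor $\C\to\rep(\Spec A)$ is faithful because $\omega$ is. By Step~2, the graph of a morphism of representations $\omega(X)\to\omega(Y)$ is $\omega(Z)$ for a subobject $Z\subset X\oplus Y$. The projection $Z\to X$ is an isomorphism, since it is one on fibres, and $X\cong Z\to Y$ induces the given morphism. So the functor is full.

Finally, a representation $V$ of dimension $n$ embeds, by its coaction, into the comodule $A^n$. Each row of each $u_x$ defines a comodule map $\omega(X)\to A$, $b_j\mapsto(u_x)_{ij}$, and the images of these maps span $A$ by Step~1. Taking a finite direct sum, we obtain a comodule map $\omega(X)\to A^n$ whose image contains $V$. Hence $V$ is a subquotient of $\omega(X)$. Applying Step~2 twice gives subobjects $X''\subset X'\subset X$ with $V\cong\omega(X'/X'')$.
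\end{proof}

\end{document}
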